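\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hpd}{\natural}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
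\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tC}{\tilde{\mathbf{C}}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\vV}{V^{\vee}}
\newcommand{\barV}{\bar{V}}
\newcommand{\barH}{\bar{H}}
\newcommand{\barN}{\bar{N}}
\newcommand{\barbH}{\bar{\mathbf{H}}}
\newcommand{\barpi}{\bar{\pi}}

\begin{document}

\title[A direct proof of HPD for categorical cones]{A direct proof of homological projective duality for categorical cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Perry proved that the homological projective dual of a categorical cone is a categorical cone over the dual, by reduction to their duality theorem for categorical joins. We give a short direct proof in the same generality. It needs no joins, splittings, or descent, and treats all vertices at once. The equivalence comes from computing the unit of one adjunction, using a Koszul complex and the cohomology of line bundles on a blowup.
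\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

This paper gives a new proof of the theorem of Kuznetsov and Perry on homological projective duality (HPD) for categorical cones \cite[Theorems~1.1 and~4.1]{cones}. That theorem underlies their description of HPD for singular quadrics, and through it their quadratic HPD theorem and their solution of the duality conjecture for Gushel--Mukai varieties.

\subsection{Background}

HPD was introduced by Kuznetsov \cite{hpd} and extended to linear categories over a base scheme by Perry \cite{NCHPD}. Its input is a \emph{Lefschetz category}: a category $\cA$, linear over a projective bundle $\bP(V)$, with a subcategory $\cA_0$, the \emph{center}, whose twists generate $\cA$ in a prescribed way. Its output is a Lefschetz category $\cA^\hpd$ over $\bP(\vV)$, obtained from the universal hyperplane section of $\cA$ by discarding everything that comes from the left orthogonal ${}^\perp\cA_0$.

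\subsection{Categorical cones}

Let $V_0 \subset V$ and $V_\infty \subset \vV$ be subbundles which annihilate each other, and put $\barV = V_\infty^\perp/V_0$. To a Lefschetz category $\cA$ over $\bP(\barV)$, Kuznetsov and Perry attach a Lefschetz category $\cC_{V_0}(\cA)$ over $\bP(V_\infty^\perp) \subset \bP(V)$, the \emph{categorical cone} with vertex $\bP(V_0)$. For a smooth subvariety of $\bP(\barV)$ it is a categorical resolution of the usual cone. As $\barV^\vee \cong V_0^\perp/V_\infty$, the same construction applies on the dual side.

\begin{theorem}[{Theorem~\ref{theorem-main}}]
\label{theorem-intro}
If $\cA$ is a right strong, moderate Lefschetz category over $\bP(\barV)$, then
\begin{equation*}
(\cC_{V_0}(\cA)/\bP(V))^\hpd \simeq \cC_{V_\infty}(\cA^\hpd)/\bP(\vV)
\end{equation*}
as Lefschetz categories over $\bP(\vV)$.
\end{theorem}

As in \cite{cones}, the base scheme is arbitrary, $\cA$ need not be smooth, proper, or geometric, the subbundles need not split off, and either of them may be zero.

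Our argument runs as follows. The left side sits in the universal hyperplane section $\cH$ of a projective bundle over $\cA$, and it is right orthogonal to a subcategory $\cN \subset \cH$ of discarded objects. A correspondence gives a functor $F$ from $\cH$ to a projective bundle over $\cA^\hpd$, with right adjoint $G$. Flat base change shows that $F$ kills $\cN$ and matches the two centers. The one thing to compute is that the unit $\mathrm{id} \to GF$ has fiber in $\cN$ (Proposition~\ref{proposition-unit}). It then follows formally that $F$ is fully faithful on $\cN^\perp$, and the image of the left side is the right side because each is generated by the twists of its center.

\subsection{Relation to earlier work}

The proof in \cite{cones} rests on the duality theorem for categorical joins, the main result of \cite{joins}. When $V_0$ and $V_\infty$ are nonzero and split off, cones are identified with joins with a projective bundle. A comparison of functors and fpqc descent then remove the splitting. The case $V_\infty = 0$ is reached through HPD for linear projections, and the case $V_0 = 0$ through left HPD and double duality. The Lefschetz structure of the cone is also obtained from joins by descent. Jiang and Leung \cite{JL} gave a second proof of the theorem on joins, and treated cones in the split case, for admissible subcategories of derived categories of varieties in characteristic zero. They compare several semiorthogonal decompositions of a double universal hyperplane section.

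None of these results is used here, and we do not reprove the theorem on joins. The only theorem of HPD that we quote is that $\cA^\hpd$ is a Lefschetz category (Theorem~\ref{theorem-HPD}), without which Theorem~\ref{theorem-intro} cannot be stated.

Several of our ingredients are borrowed. The definition of the cone, the correspondence, and the functor $G$ are from \cite[\S3 and \S4.1]{cones}. The analogous adjoint pair for joins, and its effect on centers, is studied in \cite[\S4]{joins}. The subbundle and the blowup in Lemma~\ref{lemma-geometry} are the counterparts for cones of the Cayley trick and the blowup used in \cite{JL}. Lemma~\ref{lemma-twists} is in essence the estimate with which Kuznetsov embeds $\cA_0$ into $\cA^\hpd$ in \cite[\S5]{hpd}; we include a proof. What we add is the computation of the unit, which replaces the reductions above, and a direct construction of the Lefschetz structure of the cone from Lemma~\ref{lemma-exchange}. As a by-product, $G$ is seen to induce the equivalence in all cases, which is shown in \cite[\S4.2]{cones} for nonzero $V_0$ and $V_\infty$.

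\subsection{Conventions}

Schemes are quasi-compact, separated, and defined over a base $S$. Products without a subscript are over $S$, and tensor products of categories without a subscript are over $\Perf(S)$. The bundle $\bP(V)$ parameterizes lines in $V$. Pullbacks of vector bundles and divisor classes keep their names. Functors are derived, and $\Hom$ includes morphisms of all degrees.

A \emph{$T$-linear category} is a small idempotent-complete stable $\infty$-category $\cA$ with an action of $\Perf(T)$. For $T' \to T$ we put $\cA_{T'} = \cA \otimes_{\Perf(T)} \Perf(T')$. We use the following formal properties, for which see \cite[\S2--3]{NCHPD}. The objects $A \boxtimes M$, with $A \in \cA$ and $M \in \Perf(T')$, thickly generate $\cA_{T'}$. Base change preserves full faithfulness and adjunctions of linear functors, as well as linear semiorthogonal decompositions.

If $g$ is a morphism of $T$-schemes which are smooth and projective over $S$, then $g^*$ has a right adjoint $g_*$ and a left adjoint $g_! = (g_*((-)^\vee))^\vee$ on perfect complexes. The same symbols denote the induced functors between base changes of $\cA$; they act on the second factor of $A \boxtimes M$. Flat base change and the projective bundle formula \cite{orlov} carry over to these categories.

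\subsection{Organization of the paper}

Section~\ref{section-preliminaries} recalls HPD and bounds the twists which occur in the projection to the HPD category. Section~\ref{section-cones} constructs the Lefschetz structure of a categorical cone. Section~\ref{section-main} proves Theorem~\ref{theorem-intro}.

\section{Preliminaries on HPD}
\label{section-preliminaries}

Throughout this section $V$ is a vector bundle on $S$, and $H$ and $H'$ are the hyperplane classes of $\bP(V)$ and $\bP(\vV)$.

\subsection{Lefschetz categories}

\begin{definition}
\label{definition-lefschetz}
A \emph{Lefschetz category} over $\bP(V)$ is a $\bP(V)$-linear category $\cA$ with $S$-linear subcategories
\begin{equation*}
\cA_{1-m} \subset \dots \subset \cA_{-1} \subset \cA_0 \supset \cA_1 \supset \dots \supset \cA_{m-1},
\end{equation*}
such that $\cA_i$ is right admissible for $i \ge 0$ and left admissible for $i \le 0$, and there are semiorthogonal decompositions
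\begin{align*}
\cA &= \langle \cA_0, \cA_1(H), \dots, \cA_{m-1}((m-1)H) \rangle, \\
\cA &= \langle \cA_{1-m}((1-m)H), \dots, \cA_{-1}(-H), \cA_0 \rangle.
\end{align*}
We put $\cA_i = 0$ for $|i| \ge m$ and call the least possible $m$ the \emph{length}. The category is \emph{moderate} if $m < \rank V$, and \emph{right strong} if $\cA_i \cap \cA_{i+1}^\perp$ is admissible for every $i \ge 0$. An \emph{equivalence of Lefschetz categories} is a $\bP(V)$-linear equivalence which identifies the \emph{centers} $\cA_0$.
\end{definition}

The center determines the other components \cite[Lemma~2.18]{lefschetz}, so this agrees with the definition in \cite[\S6]{NCHPD} and \cite{cones}. Since the components are nested,
\begin{equation}
\label{eq-orthogonal}
\cA_i(jH) \subset {}^\perp\cA_0 \quad\text{and}\quad \cA_{-i}(-jH) \subset \cA_0^\perp \qquad \text{for } 1 \le j \le i.
\end{equation}
If $W \subset V$ is a subbundle, a Lefschetz category $\cA$ over $\bP(W)$ is also one over $\bP(V)$, with the same components. It is then written $\cA/\bP(V)$.

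\subsection{The HPD category}

Let $\delta \colon \bH \to \bP(V) \times \bP(\vV)$ be the incidence divisor and let $\pi \colon \bH \to \bP(V)$ be the projection. The \emph{universal hyperplane section} of a $\bP(V)$-linear category $\cA$ is the $\bP(\vV)$-linear category $\bH(\cA) = \cA_{\bH}$. If $\cA$ is a Lefschetz category of length $m$, then
\begin{equation*}
\cA \otimes \Perf(\bP(\vV)) = \langle \cT_0, \dots, \cT_{m-1} \rangle,
\qquad \cT_i = \cA_i(iH) \otimes \Perf(\bP(\vV)).
\end{equation*}

\begin{definition}
The \emph{HPD category} of $\cA$ is $\cA^\hpd = \{\, C \in \bH(\cA) \mid \delta_*C \in \cT_0 \,\}$.
\end{definition}

For $K \in \cA \otimes \Perf(\bP(\vV))$ there is an exact triangle
\begin{equation}
\label{eq-divisor}
K(-H-H') \to K \to \delta_*\delta^*K,
\end{equation}
and $\cT_i(-H-H') \subset \cT_{i-1}$ for $i \ge 1$. Hence $\delta^*$ preserves $\Hom(\cT_i, \cT_l)$ for $i \ge l \ge 1$. So $\delta^*\cT_1, \dots, \delta^*\cT_{m-1}$ is a semiorthogonal sequence of right admissible subcategories, and by adjunction its right orthogonal is $\cA^\hpd$. This gives the usual $\bP(\vV)$-linear decomposition
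\begin{equation}
\label{eq-sod-H}
\bH(\cA) = \langle \cA^\hpd, \delta^*\cT_1, \dots, \delta^*\cT_{m-1} \rangle.
\end{equation}
We write $\gamma \colon \cA^\hpd \to \bH(\cA)$ for the inclusion and $\gamma^*$ for its left adjoint.

\begin{theorem}[{\cite[Theorem~8.7(1)]{NCHPD}}]
\label{theorem-HPD}
If $\cA$ is right strong and moderate, then $\cA^\hpd$ is a Lefschetz category over $\bP(\vV)$ with center $\cA^\hpd_0 = \gamma^*\pi^*(\cA_0)$.
\end{theorem}

The next lemma is independent of this theorem.

\begin{lemma}[{cf.\ \cite[\S5]{hpd}}]
\label{lemma-twists}
Let $\cA$ be a Lefschetz category of length $m$, and let $A \in \cA_0$. The fiber of the unit $\pi^*A \to \gamma\gamma^*\pi^*A$ lies in the triangulated subcategory generated by the objects
\begin{equation*}
\pi^*B(-jH'), \qquad B \in {}^\perp\cA_0, \quad 1 \le j \le m-1.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq-sod-H} the fiber $K$ has a filtration with factors $\delta^*K_l$, where $K_l \in \cT_l$ and $1 \le l \le m-1$. Put $K_m = 0$. Fix $1 \le i \le m-1$ and let $\pr_i$ be the projection onto $\cT_i$. The functor $\pr_i\delta_*$ kills $\cA^\hpd$. So \eqref{eq-divisor}, applied to $A \boxtimes \cO \in \cT_0$, gives
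\begin{equation*}
\pr_i\delta_*K \simeq \pr_i\delta_*\pi^*A \simeq B_i \boxtimes \cO(-H'),
\end{equation*}
where $B_i$ is the component of $A(-H)[1]$ in $\cA_i(iH)$. Again by \eqref{eq-divisor}, the only factors of $K$ which survive $\pr_i\delta_*$ are those with $l = i$ and $l = i+1$, and they give an exact triangle
\begin{equation*}
K_{i+1}(-H-H')[1] \to B_i \boxtimes \cO(-H') \to K_i.
\end{equation*}
By descending induction on $i$, the object $K_i$ lies in the triangulated subcategory generated by the $B \boxtimes \cO(-jH')$ with $B \in \cA_i(iH)$ and $1 \le j \le m-i$. Applying $\delta^*$ proves the lemma.
\end{proof}

\section{Categorical cones}
\label{section-cones}

Consider an exact sequence $0 \to V_0 \to W \to \barV \to 0$ of vector bundles on $S$. Let $N_0 \ge 0$ be the rank of $V_0$, and let $H$ and $\barH$ be the hyperplane classes of $\bP(W)$ and $\bP(\barV)$.

\subsection{Resolved and categorical cones}
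\label{subsection-cones}

On $\bP(\barV)$, let $\cV \subset W$ be the preimage of $\cO(-\barH) \subset \barV$. Its projectivization
\begin{equation*}
p \colon X = \bP_{\bP(\barV)}(\cV) \to \bP(\barV)
\end{equation*}
is a $\bP^{N_0}$-bundle with relative hyperplane class $H$. It parameterizes pairs of lines $\ell \subset W$ and $\bar\ell \subset \barV$ such that $\ell$ maps into $\bar\ell$. Thus $X \to \bP(W)$ is the blowup along $\bP(V_0)$. The exceptional divisor $\eps \colon \bE = \bP(V_0) \times \bP(\barV) \to X$ has class $H - \barH$. If $V_0 = 0$, then $\bE$ is empty and $H = \barH$.

\begin{definition}[{\cite[\S3]{cones}}]
Let $\cA$ be a Lefschetz category over $\bP(\barV)$. Its \emph{resolved cone} is $\tC_{V_0}(\cA) = \cA_X$, and its \emph{categorical cone} is the $\bP(W)$-linear subcategory
\begin{equation*}
\cC_{V_0}(\cA) = \{\, C \in \cA_X \mid \eps^*C \in \Perf(\bP(V_0)) \otimes \cA_0 \,\}.
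\end{equation*}
\end{definition}

\subsection{The Lefschetz structure}

When pairing with an object of the categorical cone, one can exchange twists by $H$ for twists by $\barH$.

\begin{lemma}
\label{lemma-exchange}
Let $C \in \cC_{V_0}(\cA)$, $i \ge 0$, and $s \in \bZ$. Then
\begin{align}
\label{eq-exchange-right}
\Hom(p^*A((s+i)H), C) &\cong \Hom(p^*A(sH + i\barH), C) && \text{for } A \in \cA_i, \\
\label{eq-exchange-left}
\Hom(C, p^*A(-(s+i)H)) &\cong \Hom(C, p^*A(-sH - i\barH)) && \text{for } A \in \cA_{-i}.
\end{align}
\end{lemma}

\begin{proof}
Suppose $M, M' \in \cA_X$ satisfy $\Hom(\eps^*M, \eps^*M') = 0$. Then the exact triangle $M'(-\bE) \to M' \to \eps_*\eps^*M'$ gives
\begin{equation*}
\Hom(M(\bE), M') \cong \Hom(M, M'(-\bE)) \cong \Hom(M, M').
\end{equation*}
For \eqref{eq-exchange-right}, use this for $j = 1, \dots, i$ with $M = p^*A((s+i)H - j\bE)$ and $M' = C$. The hypothesis holds by \eqref{eq-orthogonal}, because $\eps^*M = \cO(s+i-j) \boxtimes A(j\barH)$. For \eqref{eq-exchange-left}, take $M = C$ and $M' = p^*A(-(s+i)H + j\bE)$. Now $\eps^*M' = \cO(j-s-i) \boxtimes A(-j\barH)$, and \eqref{eq-orthogonal} applies again.
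\end{proof}

The following statement is from \cite[\S3.4]{cones}, where it is deduced from its analogue for joins.

\begin{theorem}
\label{theorem-cone}
Let $\cA$ be a Lefschetz category over $\bP(\barV)$ of length $m$. Then $\cC = \cC_{V_0}(\cA)$ is a Lefschetz category over $\bP(W)$ with components
\begin{equation*}
\cC_{\pm t} = p^*\cA_{\pm\max(0,\, t - N_0)}, \qquad t \ge 0.
\end{equation*}
If $\cA$ is right strong, or moderate, then so is $\cC$.
\end{theorem}

\begin{proof}
The functor $p^* \colon \cA \to \cA_X$ is fully faithful, has both adjoints, and takes $\cA_0$ into $\cC$. So the $\cC_{\pm t}$ are nested subcategories of $\cC$ with the required admissibility. The projective bundle formula gives a semiorthogonal decomposition
\begin{equation}
\label{eq-sod-X}
\cA_X = \big\langle\, p^*\cA_i(sH + i\barH) \,\big\rangle_{0 \le s \le N_0,\ 0 \le i < m},
\end{equation}
ordered lexicographically in $(s,i)$, whose first term is $\cC_0$.

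Given $t \ge 1$, write $t = s+i$ with $s = \min(t, N_0)$. Then $\cC_t = p^*\cA_i$ and $(s,i) \ne (0,0)$, so \eqref{eq-exchange-right} and \eqref{eq-sod-X} give $\Hom(\cC_t(tH), \cC_0) = 0$. As the $\cC_t$ decrease, the sequence $\cC_0, \cC_1(H), \cC_2(2H), \dots$ is semiorthogonal. It is finite and its terms are right admissible, so it generates $\cC$ provided its right orthogonal in $\cC$ vanishes. Let $C$ be in that orthogonal. For $0 \le s \le N_0$ and $i \ge 0$ we have $p^*\cA_i \subset \cC_{s+i}$. By \eqref{eq-exchange-right}, $C$ is therefore right orthogonal to every term of \eqref{eq-sod-X}, and $C = 0$.

For the left decomposition, use instead the decomposition of $\cA_X$ into the categories $p^*\cA_{-i}(-sH - i\barH)$, taken in the reverse order, whose last term is $\cC_0$. In the same way, \eqref{eq-exchange-left} shows that $\Hom(\cC_0, \cC_{-t}(-tH)) = 0$ for $t \ge 1$, and that an object of $\cC$ left orthogonal to all the $\cC_{-t}(-tH)$, $t \ge 0$, is zero.

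Finally, $\cC_t \cap \cC_{t+1}^\perp$ is zero for $0 \le t < N_0$ and equals $p^*(\cA_i \cap \cA_{i+1}^\perp)$ for $t = N_0 + i$, so right strongness is inherited. Moderateness is inherited because $\cC$ has length at most $m + N_0$, while $\rank W = \rank \barV + N_0$.
\end{proof}

\section{HPD for categorical cones}
\label{section-main}

We can now prove the duality theorem, in the form of \cite[Theorem~4.1]{cones}.

\begin{theorem}
\label{theorem-main}
Let $V$ be a vector bundle on $S$, and let $V_0 \subset V$ and $V_\infty \subset \vV$ be subbundles with $V_0 \subset V_\infty^\perp$. Put $\barV = V_\infty^\perp/V_0$, so that $\barV^\vee \cong V_0^\perp/V_\infty$. For every right strong, moderate Lefschetz category $\cA$ over $\bP(\barV)$, the functors $F$ and $G$ of \eqref{eq-FG} induce mutually inverse equivalences
\begin{equation*}
(\cC_{V_0}(\cA)/\bP(V))^\hpd \simeq \cC_{V_\infty}(\cA^\hpd)/\bP(\vV)
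\end{equation*}
of Lefschetz categories over $\bP(\vV)$.
\end{theorem}

Both sides are Lefschetz categories by Theorems~\ref{theorem-HPD} and~\ref{theorem-cone}. We construct the functors in \S\ref{subsection-functors}, compute the unit of their adjunction in \S\ref{subsection-unit}, and conclude in \S\ref{subsection-proof}.

Let $m$ be the length of $\cA$, and put $\barN = \rank \barV$ and $N_0 = \rank V_0$. If $\cA = 0$ both sides vanish, so we assume $1 \le m < \barN$. The hyperplane classes of $\bP(V)$, $\bP(\vV)$, $\bP(\barV)$, $\bP(\barV^\vee)$ are denoted by $H$, $H'$, $\barH$, $\barH'$.

\subsection{The correspondence and the functors}
\label{subsection-functors}

Let $p \colon X \to \bP(\barV)$ and $q \colon Y \to \bP(\barV^\vee)$ be the projective bundles of \S\ref{subsection-cones} for $V_0 \subset V_\infty^\perp$ and for $V_\infty \subset V_0^\perp$. They map to $\bP(V)$ and $\bP(\vV)$, respectively. Let $\bH(X) \subset X \times \bP(\vV)$ and $\barbH \subset \bP(\barV) \times \bP(\barV^\vee)$ be the incidence divisors, and put
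\begin{equation*}
\barbH_Y = \barbH \times_{\bP(\barV^\vee)} Y, \qquad D = X \times_{\bP(\barV)} \barbH_Y.
\end{equation*}
The scheme $D$ is the double resolved cone of \cite[\S4.1]{cones}. It parameterizes points $(\ell, \bar\ell) \in X$ and $(\xi, \bar\xi) \in Y$ such that $\bar\xi$ annihilates $\bar\ell$. The pairing of $V_\infty^\perp$ with $V_0^\perp$ factors through that of $\barV$ with $\barV^\vee$, so $\xi$ then annihilates $\ell$. Forgetting $\bar\xi$ thus defines the morphism $\alpha$ in the commutative diagram
\begin{equation*}
\xymatrix@C=4em{
\bH(X) \ar[d]_{\pi} & D \ar[l]_-{\alpha} \ar[r]^-{\tp} & \barbH_Y \ar[r]^-{q} & \barbH \ar[d]^{\barpi} \\
X \ar[rrr]^-{p} &&& \bP(\barV),
}
\end{equation*}
whose other arrows are projections. All these schemes are smooth and projective over $S$, and $\alpha$ and $\tp$ are morphisms over $\bP(\barV) \times \bP(\vV)$. On $X$ we have subbundles $\cO(-H) \subset \cV \subset V$. Put $\cQ = \cV/\cO(-H)$, a bundle of rank $N_0$.

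\begin{lemma}
\label{lemma-geometry}
\begin{enumerate}
\item
\label{item-Z}
The morphism $\alpha$ factors through a closed subscheme $Z \subset \bH(X)$ with Koszul resolution
\begin{equation}
\label{eq-koszul}
0 \to \wedge^{N_0}\cQ(-N_0H') \to \dots \to \cQ(-H') \to \cO_{\bH(X)} \to \cO_Z \to 0.
\end{equation}
\item
\label{item-alpha}
The natural map $\cO_Z \to \alpha_*\cO_D$ is an isomorphism, and
\begin{equation*}
\alpha_*\cO_D(-j\barH') \simeq \cO_Z(-jH') \qquad \text{for } 0 \le j \le \barN - 2.
\end{equation*}
\item
\label{item-Q}
We have $p_!(\wedge^k\cQ) = 0$ for $k \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item-Z} Taking annihilators in $\vV$ gives an exact sequence
\begin{equation*}
0 \to \cV^\perp \to \cO(-H)^\perp \to \cQ^\vee \to 0
\end{equation*}
on $X$, and $\bH(X) = \bP_X(\cO(-H)^\perp)$. The projective subbundle $Z = \bP_X(\cV^\perp)$ is the zero locus of a regular section of $\cQ^\vee(H')$, which gives \eqref{eq-koszul}. We have $V_\infty \subset \cV^\perp \subset V_0^\perp$, and $\cV^\perp/V_\infty$ is the annihilator of $\cO(-\barH)$ in $\barV^\vee$, of rank $\barN - 1$. Over $X$, the scheme $D$ therefore parameterizes a line $\bar\xi \subset \cV^\perp/V_\infty$ and a line $\xi \subset \cV^\perp$ which maps into $\bar\xi$. So $\alpha$ factors through a morphism $b \colon D \to Z$.

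\eqref{item-alpha} By the last description, $b$ is the blowup of $Z$ along its projective subbundle $X \times \bP(V_\infty)$. In particular $b_*\cO_D \simeq \cO_Z$. The exceptional divisor $\bE'$ has class $H' - \barH'$ and is a $\bP^{\barN-2}$-bundle over $X \times \bP(V_\infty)$. The sheaf $\cO_{\bE'}(j\bE')$ has degree $-j$ on the fibers, so $b_*$ kills it for $1 \le j \le \barN - 2$. By induction, $b_*\cO_D(j\bE') \simeq \cO_Z$ for $0 \le j \le \barN - 2$. Now twist by $-jH'$.

\eqref{item-Q} The Koszul complex of $\cO(-H) \subset \cV$ gives an exact sequence
\begin{equation*}
0 \to \wedge^k\cQ \to \wedge^{k+1}\cV(H) \to \dots \to \wedge^{N_0+1}\cV((N_0+1-k)H) \to 0,
\end{equation*}
and $p_!\cO(tH) = (p_*\cO(-tH))^\vee = 0$ for $1 \le t \le N_0$.
\end{proof}

Let $\cH = \cA_{\bH(X)}$, the universal hyperplane section of $\cA_X$ over $\bP(V)$. Base change of the adjoint pair $(\gamma^*, \gamma)$ for $\cA$ along $q \colon Y \to \bP(\barV^\vee)$ gives an adjoint pair $(\gamma_Y^*, \gamma_Y)$ between $\cA_{\barbH_Y}$ and $(\cA^\hpd)_Y = \tC_{V_\infty}(\cA^\hpd)$. We define $\bP(\vV)$-linear functors
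\begin{equation}
\label{eq-FG}
F = \gamma_Y^*\, \tp_!\, \alpha^* \colon \cH \to \tC_{V_\infty}(\cA^\hpd),
\qquad
G = \alpha_*\, \tp^*\, \gamma_Y \colon \tC_{V_\infty}(\cA^\hpd) \to \cH.
\end{equation}
Then $F$ is left adjoint to $G$. Flat base change for the square defining $D$ gives $\tp_!\alpha^*\pi^* \simeq q^*\barpi^*p_!$, and hence
\begin{equation}
\label{eq-F}
F\pi^* \simeq q^*\gamma^*\barpi^*p_! \colon \cA_X \to \tC_{V_\infty}(\cA^\hpd).
\end{equation}

\subsection{The unit of the adjunction}
\label{subsection-unit}

Let $\cK$ be the left orthogonal in $\cA_X$ of the admissible subcategory $p^*\cA_0$. Thus
\begin{equation}
\label{eq-K}
\cA_X = \langle p^*\cA_0, \cK \rangle, \qquad \cK = \{\, M \in \cA_X \mid p_!M \in {}^\perp\cA_0 \,\}.
\end{equation}
Let $\cN \subset \cH$ be the thick subcategory generated by the $\pi^*M(tH')$ with $M \in \cK$ and $t \in \bZ$. By \eqref{eq-sod-H}, the functor $\gamma^*\barpi^*$ kills ${}^\perp\cA_0$. So \eqref{eq-F} gives
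\begin{equation}
\label{eq-FN}
F(\cN) = 0.
\end{equation}

\begin{proposition}
\label{proposition-unit}
For every $C \in \cH$, the fiber of the unit $C \to GF(C)$ lies in $\cN$.
\end{proposition}

\begin{proof}
The objects with this property form a thick subcategory stable under twisting by $\pm H'$, and by \eqref{eq-FN} it contains $\cN$. As $\pi$ is a projective bundle with relative hyperplane class $H'$, the twists of $\pi^*\cA_X$ generate $\cH$. By \eqref{eq-K} we may thus assume that $C = \pi^*p^*A$ with $A \in \cA_0$.

For $B \in \cA$, the object $p_!(B \boxtimes \wedge^k\cQ)$ is $B$ if $k = 0$, and is zero otherwise by Lemma~\ref{lemma-geometry}\eqref{item-Q}. Hence, for all $t$,
\begin{equation}
\label{eq-in-N}
B \boxtimes \wedge^k\cQ(tH') \in \cN \qquad \text{if $k \ge 1$ or $B \in {}^\perp\cA_0$.}
\end{equation}

The unit of $(F,G)$ is the composite of the units of three adjunctions. Since $\alpha^*C \simeq \tp^*q^*\barpi^*A$ and $\tp^*$ is fully faithful, the unit of $(\tp_!, \tp^*)$ is an isomorphism on $\alpha^*C$, and $\tp_!\alpha^*C \simeq q^*\barpi^*A$. What remains is
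\begin{equation*}
C \xrightarrow{\ u\ } \alpha_*\alpha^*C \simeq \alpha_*\tp^*q^*(\barpi^*A) \xrightarrow{\ v\ } \alpha_*\tp^*q^*(\gamma\gamma^*\barpi^*A) \simeq GF(C),
\end{equation*}
where $u$ is the unit of $(\alpha^*, \alpha_*)$ and $v$ is induced by the unit of $(\gamma^*, \gamma)$. It suffices to show that $u$ and $v$ have fibers in $\cN$.

By Lemma~\ref{lemma-geometry}\eqref{item-alpha}, $u$ is the restriction map $A \boxtimes \cO_{\bH(X)} \to A \boxtimes \cO_Z$. By \eqref{eq-koszul} its fiber is built from the objects $A \boxtimes \wedge^k\cQ(-kH')$ with $k \ge 1$. These lie in $\cN$ by \eqref{eq-in-N}.

By Lemma~\ref{lemma-twists}, the fiber of $v$ is built from the objects
\begin{equation*}
B \boxtimes \alpha_*\cO_D(-j\barH'), \qquad B \in {}^\perp\cA_0, \quad 1 \le j \le m-1.
\end{equation*}
As $\cA$ is moderate, $j \le \barN - 2$. So Lemma~\ref{lemma-geometry}\eqref{item-alpha} identifies this object with $B \boxtimes \cO_Z(-jH')$, which lies in $\cN$ by \eqref{eq-koszul} and \eqref{eq-in-N}.
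\end{proof}

\subsection{The equivalence}
\label{subsection-proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-main}}]
Write $\cC = \cC_{V_0}(\cA)/\bP(V)$. Its center is $\cC_0 = p^*\cA_0$. The inclusion $\cC \subset \cA_X$ gives full $\bP(\vV)$-linear subcategories $\cC^\hpd \subset \bH(\cC) \subset \cH$, compatibly with the functors $\pi^*$ and $\delta_*$.

We first show that $F$ is fully faithful on $\cC^\hpd$. Let $C \in \cC^\hpd$, so that $\delta_*C \in \cC_0 \otimes \Perf(\bP(\vV))$. For $M \in \cK$ we get
\begin{equation*}
\Hom(\pi^*M(tH'), C) \cong \Hom(M \boxtimes \cO(tH'), \delta_*C) = 0,
\end{equation*}
and hence $C \in \cN^\perp$. Also $GF(C) \in \cN^\perp$, by adjunction and \eqref{eq-FN}. The fiber of the unit $C \to GF(C)$ therefore lies in $\cN^\perp$. By Proposition~\ref{proposition-unit} it also lies in $\cN$, so it is zero. Thus $F$ is fully faithful on $\cC^\hpd$, and $G$ is its inverse on the image.

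Next we compare the centers. Let $\gamma_\cC^* \colon \bH(\cC) \to \cC^\hpd$ be the left adjoint of the inclusion, and let $A \in \cA_0$. By Lemma~\ref{lemma-twists} for $\cC$, the fiber of $\pi^*p^*A \to \gamma_\cC^*\pi^*p^*A$ lies in $\cN$. So \eqref{eq-FN} and \eqref{eq-F} give
\begin{equation*}
F(\gamma_\cC^*\pi^*p^*A) \simeq F(\pi^*p^*A) \simeq q^*\gamma^*\barpi^*A.
\end{equation*}
As $A$ varies, the objects $\gamma_\cC^*\pi^*p^*A$ make up the center of $\cC^\hpd$, by Theorem~\ref{theorem-HPD}. The objects $q^*\gamma^*\barpi^*A$ make up $q^*\cA_0^\hpd$, which is the center of $\cC_{V_\infty}(\cA^\hpd)$ by Theorem~\ref{theorem-cone}. So $F$ maps the first center onto the second.

A Lefschetz category is generated, as a triangulated category, by the twists of its center. Since $F$ is $\bP(\vV)$-linear and fully faithful on $\cC^\hpd$, the essential image $F(\cC^\hpd)$ is the triangulated subcategory generated by the twists of $q^*\cA_0^\hpd$, that is, $\cC_{V_\infty}(\cA^\hpd)$.
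\end{proof}

\begin{remark}
Moderateness says exactly that the twists produced by Lemma~\ref{lemma-twists} lie in the range of Lemma~\ref{lemma-geometry}\eqref{item-alpha}. It cannot be dropped. Take $V_0 = 0$, $V_\infty \ne 0$, and $\cA = \Perf(\bP(\barV))$ with center $\Perf(S)$, so that $m = \barN \ge 1$. Then $\cA^\hpd = 0$, whereas $(\cA/\bP(V))^\hpd \simeq \Perf(\bP(V_\infty))$ by linear HPD \cite[Corollary~8.3]{hpd}.
\end{remark}

\end{document}
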